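# A short proof of the Erdős–Mühlbacher bound for Wigner-type matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Mühlbacher bounded the support of the self-consistent density of states of a Wigner-type matrix in terms of the norms of the powers of its variance matrix. We prove their theorem in under a page, directly from the Dyson equation. The proof uses a geometric series and the fact that the function $1/x$ lies below its chords and above its tangents. It also gives a strictly better bound whenever theirs improves on the classical one.

## 1. The theorem and previous work

Let $S\neq0$ be a symmetric $N\times N$ matrix with nonnegative entries. For a matrix $A$, write $\|A\|=\max_x\sum_y|A_{xy}|$. Products, quotients, absolute values and inequalities of vectors are taken entrywise, and scalars are identified with constant vectors. We write $\mathbf 1$ for the all-ones vector and $\langle u\rangle=N^{-1}\sum_xu_x$.

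For $\zeta=\tau+i\eta$ with $\eta>0$, the Dyson equation

$$
-\frac1m=\zeta+Sm \tag{1}
$$

has a unique solution $m=m(\zeta)\in\mathbb C^N$ with $\operatorname{Im}m>0$. The *self-consistent density of states* is the probability measure $\rho$ with Stieltjes transform $\langle m\rangle$ (see [2, Theorem 2.1]). It is the weak limit

$$
\rho(d\tau)=\lim_{\eta\downarrow0}\frac1\pi\big\langle \operatorname{Im}m(\tau+i\eta)\big\rangle\,d\tau. \tag{2}
$$

We use nothing about $m$ and $\rho$ beyond these definitions.

**Theorem 1** (Erdős–Mühlbacher [5, Theorem 1.1]). *Let $z_j=\|S^j\|/\|S\|^j$. For $J\in\mathbb N\cup\{\infty\}$, let $w_c(J)$ be the smallest positive root of*

$$
\phi_J(w)=1-\frac w2\Big(1+\sum_{j=1}^J\Big(\frac w2\Big)^jz_j+\sum_{j>J}\Big(\frac w2\Big)^j\Big).
$$

*Then*

$$
\max\operatorname{supp}\rho\le\frac{2\|S\|^{1/2}}{w_c(J)}.
$$

The root exists and lies in $(0,4/3)$. Indeed, $0\le z_j\le z_1=1$, so $\phi_J$ is continuous on $[0,2)$, with $\phi_J(0)=1$ and $\phi_J(4/3)\le1-\frac23-\frac49<0$.

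### Previous work

The classical bound $\max\operatorname{supp}\rho\le2\|S\|^{1/2}$ is proved by Ajanki, Erdős and Krüger in [1, 2]. Theorem 1 improves on it.

The proof in [5] is the only earlier proof of Theorem 1 that I know of. It expands the moments of $\rho$ over weighted plane trees and cuts each tree into paths by a rule that depends on height. It then approximates the uniform Dyck path by simpler Markov chains, compares these with simple random walk by Holley's inequality, and applies a generating function for runs.

There are also exact variational descriptions of the edge. One, due to Ottolini, is discussed in [5]. Another comes from Lehner's formula for the norm of a matrix-valued semicircular operator [7, Corollary 1.5]. In the present setting it reads

$$
\max\operatorname{supp}\rho=\inf_{v>0}\,\max_x\Big(\frac1{v_x}+(Sv)_x\Big). \tag{3}
$$

See [3] for its use for matrices with independent entries, and [4, 6] for recent treatments by Fock-space methods. Formula (3) guides our argument, but we do not assume it.

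### What is new

We obtain Theorem 1 as a special case of the following bound.

**Theorem 2.** *Let $t>0$ and $K<\infty$ satisfy $\sum_{j\ge0}t^j\|S^j\|\le K$, and put $E=\sqrt{K/t}$. Then $\operatorname{supp}\rho\subset[-E,E]$.*

The main new observation is that a multiple of $\sum_jt^jS^j\mathbf 1$ is a test vector in (3) with value at most $E$. This is Step 1 below, and it replaces the combinatorial and probabilistic analysis of [5].

Step 2 proves the known inequality "$\le$" in (3) by a direct computation with (1). It starts from the imaginary part of (1), a standard device from [2]. It needs no moments, operator model, Perron–Frobenius theory or continuity argument.

Section 2 contains the entire proof of both theorems. Section 3, which is not needed for them, shows that Theorem 2 is strictly stronger than Theorem 1.

## 2. The proof

**Proof of Theorem 2.**

*Step 1: there is a vector $v>0$ with*

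$$
\frac1v+Sv\le E. \tag{4}
$$

Let $f=\sum_{j\ge0}t^jS^j\mathbf 1$. Then $1\le f\le K$ and $tSf=f-1$. Put $v=f/E$. Since $K=tE^2$,

$$
E-\frac1v-Sv\;=\;E-\frac Ef-\frac{f-1}{tE}\;=\;\frac{(f-1)(K-f)}{tEf}\;\ge\;0 .
$$

*Step 2: inequality (4) implies $\operatorname{supp}\rho\subset[-E,E]$.*

Fix $\zeta=\tau+i\eta$ with $\eta>0$, and put $r=|m(\zeta)|>0$ and $p=\operatorname{Im}m(\zeta)>0$. Taking imaginary parts in (1), and applying the triangle inequality to (1), gives

$$
\frac p{r^2}-Sp=\eta,\qquad\qquad |\zeta|\le\frac1r+Sr. \tag{5}
$$

We also have

$$
\frac1r-\frac1v=\frac{v-r}{r^2}-\frac{(v-r)^2}{r^2v}\le\frac{v-r}{r^2}.
$$

So (4) and the inequality in (5) yield

$$
|\zeta|-E\;\le\;\frac{v-r}{r^2}-S(v-r).
$$

Multiply by $p$ and average. By the symmetry of $S$ and the identity in (5),

$$
(|\zeta|-E)\,\langle p\rangle\;\le\;\Big\langle (v-r)\Big(\frac p{r^2}-Sp\Big)\Big\rangle\;=\;\eta\,\langle v-r\rangle\;\le\;\eta\,\langle v\rangle .
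$$

The vector $v$ does not depend on $\zeta$. Hence, for every $\delta>0$, the quantity $\langle\operatorname{Im}m(\tau+i\eta)\rangle$ tends to $0$ uniformly on $|\tau|\ge E+\delta$ as $\eta\downarrow0$. By (2), $\rho$ has no mass outside $[-E,E]$. ∎

**Proof of Theorem 1.** Put $a=w_c(J)/2$ and $t=a/\|S\|$. Since $z_j\le1$ and $\phi_J(2a)=0$,

$$
\sum_{j\ge0}t^j\|S^j\|\;=\;1+\sum_{j\ge1}a^jz_j\;\le\;1+\sum_{j=1}^Ja^jz_j+\sum_{j>J}a^j\;=\;\frac1a .
$$

So Theorem 2 applies with $K=1/a$, and $E=\sqrt{K/t}=\|S\|^{1/2}/a=2\|S\|^{1/2}/w_c(J)$. ∎

## 3. Complements

### Where the test vector comes from

With $f=Ev$, condition (4) reads $E^{-2}Sf\le1-1/f$. On $[1,K]$, the concave function $1-1/x$ lies above its chord $(x-1)/K$. It therefore suffices to solve the *linear* equation

$$
E^{-2}Sf=\frac{f-1}{K}
$$

with $1\le f\le K$. The geometric series in Step 1 is such a solution. Step 2 uses the opposite linearization, namely the tangent to $1/x$ at $x=|m|$.

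### A strictly better bound

Optimizing over $t$ in Theorem 2 gives

$$
\max\operatorname{supp}\rho\;\le\;B(S):=\inf_{t>0}\Big(\sum_{j\ge0}t^{j-1}\|S^j\|\Big)^{1/2}.
$$

This bound uses the same data as Theorem 1 with $J=\infty$. If all $z_j=1$, both bounds equal the classical value $2\|S\|^{1/2}$. In every other case $B(S)$ is smaller.

**Proposition 3.** *If $z_j<1$ for some $j$, then $B(S)<2\|S\|^{1/2}/w_c(J)$ for every $J\in\mathbb N\cup\{\infty\}$.*

**Proof.** Since $\phi_J\le\phi_\infty$ on $[0,2)$, we have $w_c(J)\le w_c(\infty)$. So it suffices to treat $J=\infty$.

Let $G(s)=\sum_{j\ge0}z_js^j$, where $z_0=1$. This series converges for $|s|<1$. Let $a=w_c(\infty)/2\in(0,2/3)$, so that $aG(a)=1$. Then

$$
B(S)^2=\|S\|\inf_{s>0}\frac{G(s)}s,
\qquad
\Big(\frac{2\|S\|^{1/2}}{w_c(\infty)}\Big)^2=\|S\|\,\frac{G(a)}a .
$$

We show that the infimum is not attained at $s=a$.

Submultiplicativity of the norm gives $z_{j+1}\le z_j\le z_iz_{j-i}$ for $0\le i\le j$. Summing over $i$,

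$$
(j+1)z_{j+1}\le\sum_{i=0}^jz_iz_{j-i}.
$$

By hypothesis, $z_{j+1}<z_j$ for some $j$, and for that $j$ this inequality is strict. Multiplying by $a^j$ and summing over $j$ gives

$$
G'(a)<G(a)^2=\frac{G(a)}a.
$$

Hence $G(s)/s$ has negative derivative at $s=a$, and its infimum is strictly less than $G(a)/a$. ∎
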